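\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dist}{\ensuremath{\textsf{dist}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Polynomial-Time Algorithm for the Fat Minor Problem:\\ Arbitrary Fatness, on Surfaces and in $K_7$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the \textsf{Fat Minor} problem: the input is an $n$-vertex graph $G$ with edge lengths, a graph $H$ with $h$ vertices and edges in total, and a number $d$, and we ask for a model of $H$ in $G$ whose non-incident parts are more than $d$ apart. We solve this problem exactly in $n^{O(h+g)}$ time on surfaces of Euler genus $g$. We also solve it in $n^{O(h^2)}$ time on $K_7$-minor-free graphs, and more generally on every class excluding a shallow-vortex minor. Neither bound depends on $d$ or on the lengths. To our knowledge, no polynomial-time algorithm was known even for planar $G$ and $H=K_4$.
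\end{abstract}

\section{Introduction}
The subject of this paper is the \textsf{Fat Minor} problem. Let $G$ be an undirected graph with positive edge lengths, and let $d\geq 0$. A \emph{$d$-fat model} of a graph $H$ in $G$ consists of a connected subgraph $B_v$ for each $v\in V(H)$, and a path $P_e$ from $B_u$ to $B_v$ for each $e=uv\in E(H)$. Any two of these \emph{members} must be at distance more than $d$ in $G$, unless they are an \emph{incident pair} $B_v,P_e$ with $v\in e$. Given $G$, $H$ and $d$, we want to find such a model or to report that none exists. Fat minors arose as obstructions to embedding a graph metric into a simpler graph with low distortion~\cite{chepoi}, and they are now the basic containment relation of coarse graph theory~\cite{gp}.

Ordinary minors can be detected in polynomial time for every fixed $H$~\cite{rs}, but distance requirements make such problems much harder. Detecting a fixed tree as an induced minor can be NP-hard~\cite{kl}. Balig\'acs and MacManus~\cite{bm} proved that it is NP-complete to decide whether two vertex sets are joined by two paths at distance at least three. They call the version with $k$ paths and distance $r$ the \emph{metric Menger problem}. For some patterns, including $K_{2,3}$~\cite{chepoi} and $K_{2,t}$~\cite{adg}, there are algorithms that return either a fat model or a low-distortion embedding. They determine the largest possible fatness only approximately.

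Exact algorithms are known on planar graphs and surfaces when either the distance or the pattern is restricted. For small distances, induced minors~\cite{fkmp} and induced disjoint paths~\cite{kobayashi} can be found in planar graphs in polynomial time if the pattern is fixed. The meta-theorem of Golovach et al.~\cite{gst} finds $k$ paths at pairwise distance more than $d$ in an unweighted graph of genus $g$ in $f(k,d,g)\cdot n^2$ time; see also~\cite{bpp}. For arbitrary distances, Marx and Pilipczuk~\cite{mp} gave an $n^{O(\sqrt h)}$-time algorithm for planar graphs when $H$ has no edges. Coarse graph theory is concerned with large $d$ and arbitrary $H$, so one would like to remove both restrictions at once.

\medskip
We show that this is possible. Throughout, $n=|V(G)|$ and $h=|V(H)|+|E(H)|$.

\begin{theorem}\label{thm:surface}
For graphs embedded on a surface of Euler genus $g$, the \textsf{Fat Minor} problem has an $n^{O(h+g)}$-time algorithm.
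\end{theorem}

The result extends to all minor-closed classes that the graph minor structure theorem describes without vortices. By Thilikos and Wiederrecht~\cite{tw}, these are the classes that exclude a \emph{shallow-vortex minor} (Section~\ref{sec:vortex}). Examples are $K_7$-minor-free graphs, graphs of bounded treewidth, and graphs that have bounded genus after the deletion of boundedly many vertices.

\begin{theorem}\label{thm:vortex}
Fix a shallow-vortex minor $S$. For $S$-minor-free graphs, the \textsf{Fat Minor} problem has an $n^{O(h^2)}$-time algorithm, where the hidden constant depends on $S$.
\end{theorem}

Both algorithms are deterministic. Trying all pairwise distances as $d$ gives a fattest model of $H$. The proofs also solve the metric Menger problem on these classes in polynomial time for fixed $k$, with $r$ as part of the input. Unless $\mathrm{FPT}=\mathrm{W}[1]$, the exponent has to grow with $h$ already in the plane (Observation~\ref{obs:hard}). Our method does not handle vortices, and we make no claim about the remaining minor-closed classes.

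\section{Preliminaries}
We write $[k]=\{1,\ldots,k\}$. The shortest-path distance in $G$ is denoted by $\dist$. The distance between two subgraphs is the smallest distance between their vertices. Lengths are rational, and we count an addition, subtraction or comparison as one step. Some authors require distance \emph{at least} $d$ in a fat model. For $d>0$, this version is obtained by replacing $d$ with the largest distance smaller than $d$.

An instance of the \textsf{Spaced Paths} problem consists of $G$, $k$ pairs $(s_i,t_i)$ of \emph{terminals}, and thresholds $d_{ij}=d_{ji}\geq 0$ for $i\neq j$. We allow $s_i=t_i$. A solution consists of an $s_i$--$t_i$ path $P_i$ for each $i\in[k]$ such that $\dist(P_i,P_j)>d_{ij}$ for all $i\neq j$. A family of vertex-disjoint $s_i$--$t_i$ paths, one for each $i$, is a \emph{linkage}. Every solution is a linkage.

\subsection{Surfaces and Face-Edge Walks}
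Surfaces are closed and connected, and may be non-orientable. Embedded graphs may have loops and parallel edges. An embedding is \emph{cellular} if all faces are open disks. Every embedding of a nonempty graph can be made cellular by adding edges. For fixed $g$, an embedding can be computed in linear time~\cite{mohar}.

Let $J$ be cellularly embedded, and let $J^*$ be its dual graph, drawn on the same surface. A \emph{face-edge walk} $W=(F_0,e_1,F_1,\ldots,e_m,F_m)$ is a walk in $J^*$. We say that it \emph{crosses} $e_1,\ldots,e_m$. For a vertex $v$, we let $W_v$ be a closed face-edge walk going once around $v$.

\subsection{Words and Homology}
Let $\Gamma=\langle x_1,\ldots,x_k\mid x_1^2=\cdots=x_k^2=1\rangle$. Each element $y\in\Gamma$ is identified with its \emph{reduced word}, in which consecutive letters differ, and $|y|$ is the length of this word. The Cayley graph of $\Gamma$ has an edge labeled $x_i$ between $y$ and $yx_i$. It is a tree, and the path from $y$ to $z$ spells $y^{-1}z$.

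\paragraph{Labelings.}
A \emph{labeling} $\phi$ of $J$ assigns an element of $\Gamma$ to each directed edge of $J^*$, with opposite directions receiving inverse elements. We write $\phi(W)$ for the product along a face-edge walk $W$. Following Schrijver~\cite{schrijver}, we call $\phi$ and $\psi$ \emph{homologous} if some map $f$ from the faces to $\Gamma$ satisfies
\[
\psi(W)=f(F)^{-1}\,\phi(W)\,f(F')
\]
for every face-edge walk $W$ from $F$ to $F'$.

\paragraph{Arc Systems.}
Suppose that the terminals are $2k$ distinct vertices of $J$. An \emph{arc system} $\Lambda$ is a family of $k$ disjoint simple arcs on the surface, the $i$th of which joins $s_i$ and $t_i$. All curves are taken in general position. For a curve $\gamma$ avoiding the terminals, we obtain $\Lambda(\gamma)\in\Gamma$ by writing $x_i$ whenever $\gamma$ crosses the $i$th arc. Applying this to the edges of $J^*$ gives a labeling $\phi_\Lambda$. In particular, a linkage $\mathcal P$ of $J$ has a labeling $\phi_{\mathcal P}$, which is $x_i$ across the edges of $P_i$ and $1$ across unused edges.

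\begin{lemma}\label{lem:isotopy}
If an isotopy of the surface fixing the terminals takes $\Lambda$ to $\Lambda'$, then $\phi_\Lambda$ and $\phi_{\Lambda'}$ are homologous.
\end{lemma}
\begin{proof}
A generic homotopy of $\gamma$ that fixes its ends and avoids the terminals only inserts or deletes two consecutive crossings with the same arc. Hence it preserves $\Lambda(\gamma)$. Let $(\theta_\tau)_{\tau\in[0,1]}$ be the isotopy, and let $\alpha_F$ be the curve traced by the dual vertex of $F$ under $\theta_\tau^{-1}$. For a walk $W$ from $F$ to $F'$, we have $\Lambda'(W)=\Lambda(\theta_1^{-1}(W))$, and $\theta_1^{-1}(W)$ is homotopic to $\alpha_F^{-1}W\alpha_{F'}$. So we can take $f(F)=\Lambda(\alpha_F)$.
\end{proof}

\subsection{Tree Decompositions without Vortices}\label{sec:vortex}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} $\beta(t)\subseteq V(G)$ to each node $t$ of a tree, so that every edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. The \emph{torso} at $t$ is obtained from $G[\beta(t)]$ by making $\beta(t)\cap\beta(t')$ a clique for each neighbor $t'$ of $t$.

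The \emph{shallow vortex grid} of order $r$ is the Cartesian product of a $4r$-cycle and an $r$-vertex path, together with the edges $u_{4i+1}u_{4i+3}$ and $u_{4i+2}u_{4i+4}$ for $0\le i<r$, where $u_1\ldots u_{4r}$ is the first copy of the cycle. A \emph{shallow-vortex minor} is a minor of such a grid. For example, $K_7$ is one~\cite{tw}.

\begin{theorem}[\cite{tw}]\label{thm:tw}
For every shallow-vortex minor $S$, there are constants $a$ and $g$ such that every $S$-minor-free graph has a tree decomposition in which each torso has Euler genus at most $g$ after the deletion of at most $a$ vertices. Such a decomposition can be computed in polynomial time.
\end{theorem}

\section{Overview}
We first recall the method of Schrijver~\cite{schrijver}, on which our algorithms are built, and point out what it lacks for fat minors. We then describe the additional ingredients.

\subsection{Sketch of~\cite{schrijver} and Obstacles in Handling Distances}
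Schrijver finds $k$ disjoint paths in an embedded digraph as follows.
\begin{enumerate}
\item List polynomially many labelings so that the labeling of each linkage is homologous to one of them.
\item For each listed labeling, use propagation and \textsf{2-SAT} to search for a homologous labeling whose words around every vertex have length at most one.
\end{enumerate}
Kobayashi~\cite{kobayashi} extended the method to induced paths, and Schrijver~\cite{partial} extended it to the case where only prescribed pairs of paths must be disjoint. In these problems, a conflict occurs at one vertex or one edge.

In a fat model, a conflict is witnessed by a shortest path of $G$, which can have many edges. The model may cross this path many times, since incident members are allowed to be close. Thus the word along the path need not be short, and the two letters recording a conflict may disappear when the word is reduced. Clique-sums cause a further difficulty. A shortest path may leave a bag, and a route through a piece attached to a triangle affects the other routes through its distance to the third corner.

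\subsection{Our Methods}
In Section~\ref{sec:reduction}, we cut a fat model into $O(h)$ paths, which reduces our problem to \textsf{Spaced Paths}.

\paragraph{Ordered Rules.}
We express distances by \emph{rules} of the form ``along the face-edge walk $W$, no edge of $P_i$ is followed by an edge of $P_j$.'' Although cancellation can hide a violation in the word of $W$, it cannot hide it in the words of all subwalks of $W$ (Lemma~\ref{lem:admissible}). This lets us carry out both of Schrijver's steps for an arbitrary list of rules, in Sections~\ref{sec:patterns} and~\ref{sec:reconstruct}. The arguments there adapt his, and we give them in full because our group and constraints are different. Section~\ref{sec:distances} turns distances into rules and proves Theorem~\ref{thm:surface}.

\paragraph{Anchors and Offsets.}
In Section~\ref{sec:dp}, we process the decomposition of Theorem~\ref{thm:tw} from the leaves to the root. In each bag, we guess the distances from $O(k)$ \emph{anchor} vertices to the $k$ paths. This settles all conflicts through the anchors. Apart from $O(k)$ exceptions, a child is then replaced by edges on the surface. An edge inside a triangle carries an \emph{offset} for each path, namely the largest distance that this path can keep from the opposite corner. Since offsets depend on the path, it matters that the rules are ordered.

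\section{Cutting a Fat Model into Paths}\label{sec:reduction}
\begin{lemma}\label{lem:reduction}
In $n^{O(h)}$ time, we can list instances of \textsf{Spaced Paths} on $G$ with $k=O(h)$ such that $G$ has a $d$-fat model of $H$ if and only if one of them has a solution. A solution yields a model in polynomial time.
\end{lemma}
\begin{proof}
The subgraphs $B_v$ of a model are disjoint, and so are the paths $P_e$. Thus we may assume $h\leq 2n$.

Suppose that a model exists. Shorten each $P_{uv}$ so that only its ends lie in $B_u\cup B_v$. Replace each $B_v$ by a minimal subtree containing the ends of the incident paths, or by one vertex if $v$ is isolated. Mark the ends of the paths $P_e$ and the vertices of degree at least three in the trees. The \emph{pieces} are the marked vertices and the components of the model after their deletion. There are $O(h)$ pieces, they are vertex-disjoint paths, and every edge of the model between two pieces joins ends of these pieces.

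We try all ways of choosing $O(h)$ pairs of ends and, for each pair, the set of members to which the piece belongs. There are $(nh)^{O(h)}=n^{O(h)}$ choices. We keep a choice if
\begin{itemize}
\item each piece belongs to a single member or to an incident pair,
\item each member has a piece, and each incident pair has a common piece, and
\item the pieces of each member form a connected graph, where two pieces are adjacent if $G$ has an edge between their ends.
\end{itemize}
Set $d_{ij}=d$ if the $i$th and $j$th pieces belong to two members that must be far apart, and $d_{ij}=0$ otherwise.

The pieces of the model above solve one of these instances. Conversely, given a solution, take for each member the subgraph induced by its pieces. These subgraphs are connected and satisfy the distance requirements. The subgraph for $uv$ meets those for $u$ and $v$, so it contains a suitable path $P_{uv}$.
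\end{proof}

The dependence of the exponent on $h$ cannot be avoided.

\begin{observation}\label{obs:hard}
\textsf{Fat Minor} parameterized by $h$ is $\mathrm{W}[1]$-hard on planar graphs.
\end{observation}
\begin{proof}
Selecting $k$ disjoint squares among given axis-parallel unit squares is $\mathrm W[1]$-hard~\cite{marx}. After a linear change of coordinates, this asks for $k$ given points at pairwise $\ell_1$-distance more than one. Take the grid formed by the horizontal and vertical lines through the points, with geometric edge lengths. Attach to each given point a pendant edge of length $L$, where $L$ exceeds the diameter of the grid. Two of the new leaves are at distance $2L$ plus the $\ell_1$-distance of their points, and all other distances are at most $2L$. For $k\geq2$, the question is therefore whether there is a $(2L+1)$-fat model of $k$ isolated vertices.
\end{proof}

\section{Enumerating Crossing Patterns}\label{sec:patterns}
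In this section and the next, $J$ is cellularly embedded on a surface of Euler genus $g$, and the terminals are $2k$ distinct vertices of degree one. We let $N$ be the size of the input. We encode a linkage by weighted diagonals of a polygon, as was done for planar instances in~\cite{en,coo}.

\begin{lemma}\label{lem:patterns}
In $N^{O(k+g)}$ time, we can list labelings $\phi_\Lambda$ of arc systems, each of size $N^{O(1)}$, such that for every linkage $\mathcal P$ of $J$, one of them is homologous to $\phi_{\mathcal P}$.
\end{lemma}
\begin{proof}
Choose a spanning tree of $J$, and delete from $J^*$ the duals of its edges. The complement of the remaining graph is an open disk. Join each terminal to the dual vertex of its face without creating a crossing, and then repeatedly delete non-terminal vertices of degree one. The complement of the resulting graph $K$ is still a disk. Moreover, $K$ has $2k$ leaves and $|E(K)|-|V(K)|=g-1$. Hence, after suppressing the vertices of degree two, it has $O(k+g)$ edges, which we call \emph{branches}. Each edge of $J$ crosses $K$ at most once.

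Cutting the surface along $K$ gives a closed disk $\Delta$. Its boundary contains each terminal once and the interior of each branch twice. We call these $O(k+g)$ objects the \emph{sides} of $\Delta$. A linkage becomes a family of at most $|E(J)|+k$ disjoint chords of $\Delta$.

Suppose that some chord has both ends on one side, and choose an innermost such chord. Together with a segment of that side, it bounds a disk containing no terminal and no other chord. An isotopy pushes it across the branch and removes two crossings. By repeating this, we obtain an arc system in which every chord joins two different sides.

The \emph{crossing pattern} of this system records the number of chords between each pair of sides. It determines the number of chord ends on each side and, since the chords do not cross, how these ends are matched. Disjoint chords of a disk with given ends are unique up to isotopy. So the pattern determines the arc system up to isotopy.

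The pairs of sides joined by a chord form a non-crossing graph on $O(k+g)$ cyclically ordered vertices. There are $2^{O(k+g)}$ such graphs, each with $O(k+g)$ edges, and thus there are $N^{O(k+g)}$ patterns. For each pattern, we draw the chords, glue the two copies of each branch, and discard the pattern unless the result is an arc system $\Lambda$. The chords can be drawn close to the boundary of $\Delta$, so that each crosses $J^*$ only $O(N)$ times. Thus $\phi_\Lambda$ can be computed in polynomial time. Lemma~\ref{lem:isotopy} completes the proof.
\end{proof}

\section{Reconstructing a Linkage from a Labeling}\label{sec:reconstruct}
A \emph{rule} is a triple $(W,i,j)$, where $W=(F_0,e_1,\ldots,e_m,F_m)$ is a face-edge walk and $i,j\in[k]$. Paths $P_1,\ldots,P_k$ \emph{break} the rule if $e_p\in E(P_i)$ and $e_q\in E(P_j)$ for some $p\leq q$, and \emph{obey} it otherwise. For $i=j$, the rule says that $P_i$ uses no edge crossed by $W$.

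Given a list of rules as part of the input, we look for a linkage obeying all of them. We add to the list the rule $(W_vW_v,i,j)$ for every vertex $v$ and all $i\neq j$. Every linkage obeys these additional rules.

\subsection{Admissible Labelings}
A reduced word \emph{contains $(i,j)$} if it has $x_i$ at a position $p$ and $x_j$ at a position $q\geq p$. A labeling $\psi$ is \emph{admissible} if, for every rule $(W,i,j)$ and every subwalk $W'$ of $W$, the word $\psi(W')$ does not contain $(i,j)$.

\begin{lemma}\label{lem:admissible}
If a linkage $\mathcal P$ obeys all rules, then $\phi_{\mathcal P}$ is admissible. Conversely, from an admissible labeling $\psi$ homologous to the labeling of an arc system, we can compute in polynomial time a linkage obeying all rules.
\end{lemma}
\begin{proof}
The first claim holds because reducing a word only deletes letters.

For the second, let $\Lambda$ be the arc system, and let $E_i$ be the set of edges across which $\psi$ has an odd number of letters $x_i$. The curve $W_v$ bounds the face of $J^*$ containing $v$. So the $i$th arc crosses it an odd number of times if and only if $v\in\{s_i,t_i\}$. The word $\psi(W_v)$ is conjugate to $\phi_\Lambda(W_v)$, and neither conjugation nor reduction changes the parity of the number of letters $x_i$. Thus exactly $s_i$ and $t_i$ have odd degree in $E_i$, and $E_i$ contains an $s_i$--$t_i$ path $P_i$.

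A rule with $i=j$ is obeyed, as we see from its subwalks of length one. Now let $(W,i,j)$ be a rule with $i\neq j$, and assume that $e_p\in E_i$ and $e_q\in E_j$ with $p<q$. Let $y_r\in\Gamma$ be the value of $\psi$ on the first $r$ steps of $W$. In the Cayley tree, the path from $y_{p-1}$ to $y_p$ has an edge $\alpha$ labeled $x_i$, and the path from $y_{q-1}$ to $y_q$ has an edge $\alpha'$ labeled $x_j$. These edges are distinct. Choose $a\in\{p-1,p\}$ such that $\alpha$ separates $y_a$ from $\alpha'$, and choose $b\in\{q-1,q\}$ such that $\alpha'$ separates $y_b$ from $\alpha$. The path from $y_a$ to $y_b$ traverses $\alpha$ and then $\alpha'$. Since $a\leq b$, it spells the value of $\psi$ on a subwalk of $W$. This contradicts admissibility.

If $P_i$ and $P_j$ shared a vertex $v$, then the rule $(W_vW_v,i,j)$ would give such positions $p<q$. Hence the paths are vertex-disjoint. This also excludes the remaining case $p=q$.
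\end{proof}

\subsection{Solving the Constraints with \textsf{2-SAT}}
To find an admissible labeling, we solve a system of constraints on variables with values in $\Gamma$. We write $f(u)$ for the value of a variable $u$. There are two types of constraints:
\begin{itemize}
\item \textsf{Shift}: $f(u)=x\,f(v)$ for a given generator $x$;
\item \textsf{Order}: $f(u)^{-1}f(v)$ does not contain a given pair $(i,j)$.
\end{itemize}

\begin{lemma}\label{lem:sat}
Given such a system and an integer $B$, in time polynomial in $B$ and the size of the system, we can either find a solution or conclude that no solution has $|f(u)|\leq B$ for all $u$.
\end{lemma}
\begin{proof}
For a variable $u$ and a nonempty reduced word $y$, let $[u,y]$ be the statement ``$y$ is a prefix of $f(u)$.'' We first describe the solutions by an infinite 2-CNF formula in these statements. A finite set of true statements comes from an assignment $f$ if and only if
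\begin{enumerate}
\item[(C1)] $[u,y]\Rightarrow[u,z]$ whenever $z$ is a prefix of $y$, and
\item[(C2)] $\neg[u,y]\vee\neg[u,z]$ whenever neither of $y,z$ is a prefix of the other.
\end{enumerate}

Root the Cayley tree at $1$. Left multiplication by a generator $x$ exchanges the two sides of the edge between $1$ and $x$. For $y\notin\{1,x\}$, it maps the subtree rooted at $y$ onto the subtree rooted at $xy$. So a \textsf{Shift} constraint implies
\begin{enumerate}
\item[(C3)] $[v,y]\Leftrightarrow[u,xy]$ for all $y\notin\{1,x\}$, and
\item[(C4)] $[u,x]\vee[v,x]$ and $\neg[u,x]\vee\neg[v,x]$.
\end{enumerate}
These clauses determine all statements about $u$ from those about $v$. Hence they are equivalent to the constraint.

For an \textsf{Order} constraint, name each edge of the tree by its endpoint farther from the root. Then the label of an edge $y$ is the last letter of $y$. The path from $f(u)$ to $f(v)$ first traverses the edges $y$ with $[u,y]\wedge\neg[v,y]$, by decreasing length. It then traverses those with $[v,y]\wedge\neg[u,y]$, by increasing length. We distinguish whether two offending edges both lie in the first part, both lie in the second part, or lie in different parts. This shows that the constraint is equivalent to the following clauses, for all $y$ ending in $x_i$ and all $z$ ending in $x_j$, where $y=z$ is allowed:
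\begin{enumerate}
\item[(C5)] $[u,y]\Rightarrow[v,z]$ if $z$ is a prefix of $y$,
\item[(C6)] $[v,z]\Rightarrow[u,y]$ if $y$ is a prefix of $z$, and
\item[(C7)] $\neg[u,y]\vee\neg[v,z]$ if neither is a prefix of the other.
\end{enumerate}

We now make the formula finite. Call the statements occurring in (C4) \emph{seeds}. Apart from the clauses $[u,x]\vee[v,x]$ on seeds, every clause is an implication or has two negative literals. Let $\nu$ be the number of variables. From each seed, we explore all statements reachable by implications, and we discard the seed as soon as more than $\nu B$ statements are found. This takes polynomial time, since an implication lengthens a word by at most one letter, and the number of direct consequences of $[u,y]$ is polynomial in $|y|$ and the size of the system. Let $\mathcal L$ be the set of statements reachable from the remaining seeds. We set all other statements to false and solve the resulting \textsf{2-SAT} instance on $\mathcal L$. A satisfying assignment has finitely many true statements, and thus gives a solution of the system.

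Suppose that the system has a solution $f$ with all lengths at most $B$. At most $\nu B$ statements are true for $f$, and they are closed under the implications. So no seed that is true for $f$ is discarded. Declare exactly the statements reachable from these seeds to be true. This satisfies the implications and the positive clauses. It also satisfies the negative clauses, because all these statements are true for $f$. Hence the \textsf{2-SAT} instance is satisfiable.
\end{proof}

We can now put the two steps together.

\begin{lemma}\label{lem:rules}
In $N^{O(k+g)}$ time, we can find a linkage obeying a given list of rules, or conclude that there is none.
\end{lemma}
\begin{proof}
For each labeling $\phi$ listed by Lemma~\ref{lem:patterns}, introduce a variable $f(F)$ for every face $F$. Consider a rule $(W,i,j)$ and a subwalk $W'$ of $W$ from $F$ to $F'$. A chain of \textsf{Shift} constraints defines a variable equal to $\phi(W')f(F')$, and we put an \textsf{Order} constraint for $(i,j)$ between $f(F)$ and this variable. The system has polynomial size. Its solutions are exactly the maps $f$ that turn $\phi$ into an admissible labeling. By Lemma~\ref{lem:admissible}, any solution gives a linkage as required.

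Suppose that a linkage $\mathcal P$ obeys the rules. Then some listed $\phi$ is turned into the admissible labeling $\phi_{\mathcal P}$ by some $f$. It remains to bound the lengths of the values of $f$. Let $M$ be the largest length of a label of $\phi$. The edge at $s_1$ has the same face $F$ on both sides, so its label under $\phi$ is $f(F)x_1f(F)^{-1}$. This word has length at least $2|f(F)|-1$, and thus $|f(F)|\leq M$. The length of $f$ changes by at most $M+1$ across an edge, and $J^*$ is connected. Therefore all variables, including the auxiliary ones, have length at most a known polynomial $B$ in $N$. Lemma~\ref{lem:sat} then finds a solution.
\end{proof}

\section{Translating Distances into Rules}\label{sec:distances}
We treat a slightly more general problem than \textsf{Spaced Paths}, since we need it in Section~\ref{sec:dp}.

\paragraph{Paths with Offsets.}
Let $J$ be a graph of size $m$ embedded on a surface of Euler genus $g$, with edge lengths and shortest-path distance $\delta$. We are given $k\le m$ pairs of terminals, which may now be arbitrary vertices. Some vertices and edges are \emph{forbidden} for the $i$th path. Some edges $e$ have a \emph{pole} $z(e)$, which is a vertex sharing a face with $e$, and \emph{offsets} $o_i(e)\geq0$ for $i\in[k]$. A \emph{site} is a vertex or an edge with a pole. For a vertex $v$, we set $z(v)=v$ and $o_i(v)=0$. Given thresholds $d_{ij}$, which may be negative, we ask for a linkage that avoids its forbidden vertices and edges and satisfies
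\begin{equation}\label{eq:offset}
o_i(p)+\delta(z(p),z(q))+o_j(q)>d_{ij}
\end{equation}
for all $i\neq j$, all sites $p$ on $P_i$, and all sites $q$ on $P_j$.

\begin{lemma}\label{lem:offsets}
This problem can be solved in $m^{O(k+g)}$ time.
\end{lemma}
\begin{proof}
Add \emph{dummy} edges, forbidden for all paths, to make the embedding cellular. Then attach a new leaf for each of the $2k$ terminals, and use these leaves as terminals. Now a path containing a vertex $v$ has an edge crossed by $W_v$. A vertex $v$ forbidden for $P_i$ is expressed by the rule $(W_v,i,i)$, and a forbidden edge is expressed by a rule whose walk crosses only that edge.

For each quadruple $(i,p,j,q)$ violating~\eqref{eq:offset}, we create a rule $(W,i,j)$. Let $u_0,\ldots,u_r$ be a shortest path from $z(p)$ to $z(q)$ in the original graph $J$. The walk $W$ has three parts.
\begin{itemize}
\item If $p$ is an edge, $W$ crosses $p$ and then reaches a face at $u_0$ by crossing only dummy edges. This is possible because $p$ shared a face with its pole.
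\item For $a=0,\ldots,r$, the walk goes around $u_a$ at least once, crossing only edges at $u_a$. If $a<r$, it stops in a face incident to the edge $u_au_{a+1}$.
\item If $q$ is an edge, $W$ reaches $q$ by crossing only dummy edges, and then crosses $q$.
\end{itemize}
A linkage with $p$ on $P_i$ and $q$ on $P_j$ breaks this rule. Conversely, suppose that a linkage without dummy edges breaks it. Then $P_i$ contains a site $p'$ and $P_j$ contains a site $q'$ such that $p'$ precedes $q'$ in the sequence $p,u_0,\ldots,u_r,q$. The left-hand side of~\eqref{eq:offset} for $(i,p',j,q')$ is at most that for $(i,p,j,q)$. So the linkage violates~\eqref{eq:offset}.

Thus the desired linkages are exactly those obeying all rules. The rules have polynomial total size, and Lemma~\ref{lem:rules} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Lemma~\ref{lem:offsets} with $J=G$, no poles on edges, and nothing forbidden solves \textsf{Spaced Paths} in $n^{O(k+g)}$ time. We apply it to the instances listed by Lemma~\ref{lem:reduction}.
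\end{proof}

\section{Apex Vertices and Clique-Sums}\label{sec:dp}
We now fix a shallow-vortex minor $S$ and solve \textsf{Spaced Paths} on an $S$-minor-free graph $G$ in $n^{O(k^2)}$ time. Hidden constants may depend on $S$. Since different components do not interact, we assume that $G$ is connected. We also assume that the terminals of the $i$th and $j$th pairs are at distance more than $d_{ij}$ for all $i\neq j$, as otherwise there is no solution.

\subsection{Refining the Decomposition}
We begin with a standard refinement of Theorem~\ref{thm:tw}.

\begin{lemma}\label{lem:refine}
In polynomial time, we can compute a tree decomposition of $G$ and, for each node $t$, an \emph{apex set} $A_t\subseteq\beta(t)$ of size $O(1)$ and a simple graph $J_t$ on $\beta(t)\setminus A_t$, embedded on a surface of Euler genus $O(1)$, such that
\begin{enumerate}
\item[(T1)] $J_t$ contains the torso at $t$ with $A_t$ deleted, and
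\item[(T2)] $J_t$ has no $K_4$ subgraph, and each of its triangles bounds a face that is a disk.
\end{enumerate}
\end{lemma}
\begin{proof}
Theorem~\ref{thm:tw} gives (T1); the apex sets can be found by exhaustive search. Suppose that $J_t$ is the union of two induced subgraphs $J'$ and $J''$ whose intersection is empty or a triangle. We can then \emph{split} $t$ into two adjacent nodes with bags $A_t\cup V(J')$ and $A_t\cup V(J'')$, both with apex set $A_t$. The intersection of $\beta(t)$ with a neighboring bag is a clique of the torso. So it lies in one of the new bags, and we attach the neighbor there. This preserves (T1).

First, split until each $J_t$ is connected. If $J_t$ has a non-contractible triangle, move its vertices to $A_t$. Cutting the surface along this triangle and capping the holes gives one or two surfaces, each of smaller Euler genus. Split into components again and repeat. Each apex set gains at most $3g$ vertices, and afterwards all triangles are contractible.

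Second, split along triangles whose deletion disconnects $J_t$, as long as possible. Each such split preserves connectivity and the sum of $|V(J_t)|-3$, and it produces graphs with at least four vertices. So there are polynomially many splits.

If $J_t$ is now planar, we embed it on the sphere. Each triangle bounds a disk and has no vertex on one of its two sides. If the empty side were not a disk, then $J_t$ would be drawn in a disk and hence be planar, whereas on the sphere both sides are disks. Thus each triangle bounds a face that is a disk. Finally, if $J_t$ contains a $K_4$, its four triangular faces cover the surface, and so $J_t=K_4$. In this case, we move all four vertices to $A_t$.
\end{proof}

Root the tree and add all terminals to every bag. Let $\sigma(t)$ be the intersection of $\beta(t)$ with the bag of the parent of $t$. At the root, let $\sigma(t)$ be the set of terminals. Add $\sigma(t)$ to $A_t$ and delete it from $J_t$. Then (T1) and (T2) still hold, $\sigma(t)\subseteq A_t$, and $|A_t|=O(k)$.

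The \emph{interior} $I_t$ is the union of the bags in the subtree of $t$, with $\sigma(t)$ removed. Every edge leaving $I_t$ ends in $\sigma(t)$. The set $I_t$ is the disjoint union of $\beta(t)\setminus\sigma(t)$ and the interiors of the children of $t$. For a child $c$ of $t$, we let $S_c=\sigma(c)\setminus A_t$. It is a clique of $J_t$ with at most three vertices.

\subsection{Requests and Their Realizations}
A set is \emph{$t$-regular} if it has the form
\[
\{v\in I_t:\dist(x,v)\geq r_x\text{ for all }x\in\sigma(t)\}
\]
for some values $r_x\in\mathbb R\cup\{\infty\}$. There are at most $(n+1)^{|\sigma(t)|}$ such sets, and they are closed under intersection. If $a\notin I_t$ and $v\in I_t$, then $\dist(a,v)=\min_{x\in\sigma(t)}(\dist(a,x)+\dist(x,v))$. This gives the following.

\begin{observation}\label{obs:regular}
Any subset of $I_t$ defined by lower bounds on the distances to vertices outside $I_t$ is $t$-regular.
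\end{observation}

A \emph{request} at $t$ consists of $t$-regular sets $L_1,\ldots,L_k$ and a list of \emph{demands} $(x,y,i)$. Here $x$ and $y$ are distinct vertices of $\sigma(t)$, and $i\in[k]$ is the \emph{color} of the demand. Each vertex may be an end of at most two demands. There are $n^{O(k^2)}$ requests at $t$. A \emph{realization} has an $x$--$y$ path for each demand $(x,y,i)$ such that
\begin{itemize}
\item the inner vertices of a path of color $i$ lie in $L_i$,
\item no two paths share an inner vertex, and
\item inner vertices of colors $i\neq j$ are at distance more than $d_{ij}$ in $G$.
\end{itemize}

The given instance is a request at the root. Its demands are $(s_i,t_i,i)$ for all $i$ with $s_i\neq t_i$. Its set $L_i$ consists of the non-terminals at distance more than $d_{ij}$ from $s_j$ and $t_j$ for all $j\neq i$. So it suffices to answer every request at a node $t$, by a realization or by ``none,'' given the answers at the children of $t$.

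\subsection{Answering a Request}
Fix a request at $t$, and suppose for the moment that it has a realization $\mathcal P$. Let $X_i$ be the set of its inner vertices of color $i$.

\paragraph{Outline and Anchors.}
Cut the paths of $\mathcal P$ at the vertices of $\beta(t)$ into \emph{hops}. A hop is an edge, or it \emph{runs through} a child $c$, meaning that it has inner vertices and they all lie in $I_c$. Each vertex of $\beta(t)$ is an end of at most two hops. A child is \emph{special} if a hop with an end in $A_t$ runs through it. A hop is \emph{special} if it has an end in $A_t$ or runs through a special child. The \emph{anchors} are the vertices of $A_t$ and of the sets $S_c$ for special children $c$. There are $O(k)$ special children, and hence $O(k)$ anchors and $O(k)$ special hops.

Delete the edges and inner vertices of the special hops from a path of $\mathcal P$. Each remaining component is a single vertex of $A_t$, or a \emph{middle path}, which avoids $A_t$ and has both ends in $J_t$. A middle path may be a single vertex. Thus the path alternates between such components and special hops. The \emph{outline} of $\mathcal P$ records this alternating sequence for each demand. It specifies the vertices of $A_t$, the ends of the middle paths, and for each special hop, whether it is an edge or which child it runs through.

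The algorithm guesses the outline, and the number $\rho(a,i)=\dist(a,X_i)$ for every anchor $a$ and color $i$. This number is $\infty$ if $X_i$ is empty. There are $n^{O(k^2)}$ guesses. For each guess, the special children are those named in the outline, and we define
\[
L_i'=\{v\in L_i:\dist(a,v)\geq\rho(a,i)\text{ for every anchor }a\}.
\]
By Observation~\ref{obs:regular}, $L_i'\cap I_c$ is $c$-regular for each child $c$.

\paragraph{Replacing Children by Edges.}
We build an instance for Lemma~\ref{lem:offsets} with one terminal pair for each middle path. Paths of the same color have the same forbidden elements and offsets, so we index these by colors. Start with $J_t$, and add the following copies of its edges, which we call \emph{links}.
\begin{itemize}
\item If $\{x,y\}=S_c$ for some non-special child $c$, add one copy of $xy$, drawn next to $xy$. It has no pole.
\item If $\{x,y,z\}=S_c$ for some non-special child $c$, add one copy of each side of this triangle, drawn inside the face that it bounds, so that the three copies bound a face. The pole of each copy is the opposite corner.
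\end{itemize}
This is done once for each set, and a link \emph{represents} all non-special children $c$ with that set $S_c$. Every edge or link between $x$ and $y$ gets length $\dist(x,y)$.

For a link $e$ between $x$ and $y$, an \emph{$i$-route} is an $x$--$y$ path of $G$ that runs through a child represented by $e$ and has all inner vertices in $L_i'$. If there is no $i$-route, we forbid $e$ for color $i$. Otherwise, we fix an $i$-route $R_i(e)$. If $e$ has a pole, we choose $R_i(e)$ to maximize the smallest distance from $z(e)$ to an inner vertex, and we let $o_i(e)$ be this distance. Such a route is found by one graph search for each candidate distance.

We also forbid the vertices outside $L_i'$ for color $i$, and the edges of $E(J_t)\setminus E(G)$ for all colors. The threshold between two middle paths is $d_{ij}$ if their colors are $i\neq j$, and $-1$ if their colors agree.

The distance $\delta$ in this instance satisfies $\delta\geq\dist$. On the other hand, consider a path of $G-A_t$ between vertices $x$ and $y$ of $J_t$. It stays in $I_t$, and each of its excursions into a child joins two adjacent vertices of $J_t$. Therefore,
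\begin{equation}\label{eq:delta}
\dist(x,y)\;\leq\;\delta(x,y)\;\leq\;\dist_{G-A_t}(x,y).
\end{equation}

\paragraph{Tests.}
We accept a guess if it passes the following four tests.
\begin{enumerate}
\item[(A1)] We have $\rho(a,i)+\rho(a,j)>d_{ij}$ for every anchor $a$ and all $i\neq j$.
\item[(A2)] The special hops declared to be edges are edges of $G$. Each vertex of $A_t$ occurs at most once as an inner vertex in the outline, and if it has color $i$, it lies in $L_i'$.
\item[(A3)] For each special child $c$, the hops through $c$ and the sets $L_i'\cap I_c$ form a request at $c$ that has a realization.
\item[(A4)] The instance built above has a solution.
\end{enumerate}

\begin{lemma}\label{lem:complete}
If the request has a realization, then some guess is accepted.
\end{lemma}
\begin{proof}
Consider the guess describing $\mathcal P$. Test (A1) follows from the triangle inequality. Since $X_i\subseteq L_i'$, tests (A2) and (A3) are passed as well.

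For (A4), replace each hop of a middle path that runs through a child by the corresponding link. If the color is $i$, the hop is an $i$-route, so the link is not forbidden. We obtain a linkage. For each site $p$ on a path of color $i$, some vertex of $X_i$ is within distance $o_i(p)$ of $z(p)$. This is clear for a vertex, and for a link it follows from the maximality of $o_i(p)$. As $\delta\geq\dist$, the left-hand side of~\eqref{eq:offset} is at least $\dist(X_i,X_j)>d_{ij}$ for paths of colors $i\neq j$.
\end{proof}

\begin{lemma}\label{lem:sound}
From an accepted guess, we can compute a realization in polynomial time.
\end{lemma}
\begin{proof}
In the linkage from (A4), replace each link $e$ on a path of color $i$ by $R_i(e)$. Following the outline, concatenate the results with the edges from (A2) and the realizations from (A3). This gives a walk for each demand, and the inner vertices of color $i$ lie in $L_i'$.

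Two links representing the same child $c$ share an end because $|S_c|\leq3$. So all used links representing $c$ lie on one middle path, and only one walk enters $I_c$. Together with (A2)--(A4), this shows that different walks have no common inner vertex.

Assume that there are inner vertices $u$ and $v$ of colors $i\neq j$ with $\dist(u,v)\leq d_{ij}$. For these colors, choose a closest such pair, and let $Q$ be a shortest $u$--$v$ path of $G$. If $Q$ contains an anchor $a$, then its length is at least $\rho(a,i)+\rho(a,j)$, contradicting (A1). So $Q$ avoids the anchors. If $Q$ meets the interior of a special child, then it lies entirely in this interior, contradicting (A3).

Hence $u$ is a vertex of $J_t$ on a middle path, or an inner vertex of a route $R_i(e)$ through a non-special child $c$. In the first case, let $p=u$. In the second case, let $p=e$. Then $v\notin I_c$, so $Q$ leaves $I_c$ at a vertex of $S_c$. This vertex is not an end of $e$, since the ends of $e$ are inner vertices of color $i$ and the pair $u,v$ is a closest one. So it is the pole of $e$. In both cases, $z(p)$ is the first vertex of $Q$ in $J_t$, and $\dist(u,z(p))\geq o_i(p)$.

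Symmetrically, there is a site $q$ on a middle path of color $j$ such that $z(q)$ is the last vertex of $Q$ in $J_t$ and $\dist(z(q),v)\geq o_j(q)$. By~\eqref{eq:delta},
\[
o_i(p)+\delta(z(p),z(q))+o_j(q)\leq\dist(u,v)\leq d_{ij},
\]
contradicting (A4). Thus the walks satisfy all distance requirements, and shortening each of them to a path gives a realization.
\end{proof}

Each test takes $n^{O(k)}$ time, using Lemma~\ref{lem:offsets} for (A4). There are polynomially many nodes, $n^{O(k^2)}$ requests per node, and $n^{O(k^2)}$ guesses per request. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, we can therefore answer all requests from the leaves to the root in $n^{O(k^2)}$ time. Together with Lemma~\ref{lem:reduction}, this proves the following statement, which contains Theorem~\ref{thm:vortex}. For the metric Menger problem, we additionally try all $n^{2k}$ choices of ends.

\begin{theorem}
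Fix a shallow-vortex minor $S$. On $S$-minor-free graphs, \textsf{Spaced Paths} and the metric Menger problem have $n^{O(k^2)}$-time algorithms, and \textsf{Fat Minor} has an $n^{O(h^2)}$-time algorithm.
\end{theorem}

\end{document}
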